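\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Generalized multiplicities of sums of ideals}
\author{Claude}
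\date{Autonomous unpublished manuscript}

\begin{abstract}
Alilooee, Soprunov and Validashti proved that the $j$-multiplicity is multiplicative for sums of monomial ideals in disjoint sets of variables, and conjectured the same for arbitrary ideals. We prove their conjecture and extend it to a product formula that also governs the $\eps$-multiplicity. To every ideal in a Noetherian local ring of positive dimension we attach a function that is multiplicative for such sums. Its value at zero is the $j$-multiplicity, and its integral against $e^{-s}$ is the $\eps$-multiplicity. We deduce that the $\eps$-multiplicity is supermultiplicative, and we find the optimal lower and upper bounds for the $\eps$-multiplicity of a sum in terms of the ratios $\eps/j$ of the summands. We also compute the $\eps$-multiplicity of the edge ideal of every graph with unicyclic components.
\end{abstract}

\maketitle

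\section{Introduction}

The Hilbert-Samuel multiplicity has two standard extensions to ideals that are not zero-dimensional: the $j$-multiplicity of Achilles and Manaresi \cite{AM} and the $\eps$-multiplicity of Ulrich and Validashti \cite{UV}. The first comes from a Hilbert polynomial and is an integer. The second can be irrational \cite{CHST}. Cutkosky showed that it is a limit in analytically unramified rings \cite{C14}, and recently in all Noetherian local rings \cite{C26}. For monomial ideals both invariants are volumes, by work of Jeffries and Monta\~no \cite{JM}. Alilooee, Soprunov and Validashti \cite{ASV} studied them for edge ideals. They related the $j$-multiplicity to the multiplicity of the special fiber ring (a general relation of this kind is in \cite{KPU}), and they proved that
\begin{equation}\label{e:main}
j(I_1+\dots+I_c)=j(I_1)\cdots j(I_c)
\end{equation}
for monomial ideals in disjoint sets of variables \cite[Theorem 4.6]{ASV}. In \cite[Remark 4.7]{ASV} they announced \eqref{e:main} for zero-dimensional ideals and for homogeneous ideals generated in one degree, and conjectured it in general. They also found by computation that the $\eps$-multiplicity is not multiplicative \cite[Remark 10.8]{ASV}. Powers of such sums have been studied in detail, for instance in \cite{HTT}, but we know of no proof of the conjecture in the literature, and of no formula for the $\eps$-multiplicity of a sum. This paper supplies both.

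We first prove \eqref{e:main} for arbitrary ideals in Noetherian local algebras over a field (Corollary~\ref{C:product}). It follows from a short argument about flat families, which needs no ground field (Theorem~\ref{T:flat}). The $\eps$-multiplicity takes more work. Let $I$ be an ideal in a Noetherian local ring $(R,\m)$ of dimension $d\ge1$. For $t\geq 1$ we define the \emph{persistent $j$-multiplicity} $j_t(I)$ in the same way as $j(I)$, except that we count only the $\m$-torsion elements of $I^n/I^{n+1}$ that lift to $\m$-torsion elements of $I^n/I^{\lfloor tn\rfloor+1}$. We show that the limit $j_t(I)$ always exists and, for $d\ge2$, is a convex function of $t^{d-1}$ (Theorem~\ref{T:persistent}). Set
\begin{equation}\label{e:Phi}
\Phi_I(s)=\frac1{(d-1)!}\int_0^\infty e^{-x}x^{d-1}\,j_{1+s/x}(I)\,dx,\qquad s\ge0.
\end{equation}
Our main result (Proposition~\ref{P:Phi} and Theorem~\ref{T:product}) is that
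$$
\Phi_{I_1+\dots+I_c}=\Phi_{I_1}\cdots\Phi_{I_c},\qquad j(I)=\Phi_I(0),\qquad \eps(I)=\int_0^\infty e^{-s}\Phi_I(s)\,ds.
$$
Thus \eqref{e:main} is the case $s=0$ of an identity that also computes the $\eps$-multiplicity of the sum. It follows that $\eps(I_1+\dots+I_c)\ge\eps(I_1)\cdots\eps(I_c)$, and we characterize equality (Theorem~\ref{T:super}). The convexity of $j_t$ gives an upper bound. For any fixed dimensions $d_i\geq 2$, the two bounds describe exactly the closure of the set of possible ratios $\eps/j$ of the summands and their sum (Theorem~\ref{T:optimal}). Finally, let $G$ be a graph with $c$ components, each unicyclic with an odd cycle. We show that $\eps(I(G))=2^c/(1+l+2b)$, where $l$ is the total length of the cycles and $b$ is the number of bridges that contain no leaf (Proposition~\ref{P:unicyclic}). The case of a single cycle is \cite[Proposition 10.4]{ASV}.

Section~\ref{S:j} treats the $j$-multiplicity of sums. In Section~\ref{S:volumes} we construct a volume function from the saturated powers of an ideal, and in Section~\ref{S:convexity} we prove its convexity property. Section~\ref{S:persistent} uses these results to construct $j_t(I)$, and Section~\ref{S:eps} contains the product formula. Monomial ideals are the subject of Section~\ref{S:monomial}. The optimal inequalities are proved in Section~\ref{S:inequalities}, and the applications to edge ideals in Section~\ref{S:edge}.

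\section{The $j$-multiplicity of sums of ideals}\label{S:j}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$. Ideals whose multiplicities we consider are always proper. We write $\lambda$ for length and $\Gamma_\m$ for $\m$-torsion. If $M$ is a graded module with components of finite length, we put $H(M,X)=\sum_n\lambda(M_n)X^n$. The extended Rees algebra of an ideal $I$ is $\cR(I)=R[u,Iu^{-1}]$, with $\deg u=-1$, and its associated graded ring is $\cG=\cG(I)=\cR(I)/u\cR(I)$. For a finitely generated graded $\cG$-module $M$ let
$$
j(M)=\lim_{X\to1^-}(1-X)^dH(\Gamma_\m(M),X).
$$
The $j$-multiplicity of $I$ is $j(I)=j(\cG)$. For $d=0$ this is $\lambda(R)$. The associativity formula gives
\begin{equation}\label{e:assoc}
j(M)=\sum_P\lambda(M_P)\,e(\cG/P),
\end{equation}
where $P$ ranges over the primes containing $\m\cG$ with $\dim\cG/P=d$. Indeed, these primes are minimal in $\cG$, so that $\Gamma_\m(M)_P=M_P$. In particular, $j(M)$ is additive on short exact sequences; see also \cite[6.1]{FOV}.

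\begin{thm}\label{T:flat}
Let $(A,\n)\to(R,\m)$ be a flat local homomorphism of Noetherian local rings, and let $\bar R=R/\n R$. Let $I\subset A$ and $J\subset R$ be ideals such that $R/J^n$ is flat over $A$ for all $n$. Then
$$j(IR+J)=j(I)\,j(J\bar R).$$
\end{thm}

\begin{proof}
The hypothesis implies that $\cG(J)$ is flat over $A$ and that $\cG(J)/\n\cG(J)=\cG(J\bar R)$. The ring $\cR(J)$ is flat over $A[u]$. This is clear at primes not containing $u$, and at the other primes it follows from the local criterion for flatness. Hence $u$ is a nonzerodivisor on $\cR(I)\otimes_{A[u]}\cR(J)$. This ring therefore embeds in its localization $R[u,u^{-1}]$, and its image is $\cR(IR+J)$. Reducing modulo $u$ gives
$$\cG(IR+J)=\cG(I)\otimes_A\cG(J).$$
So it suffices to prove that $j(M\otimes_A\cG(J))=j(M)\,j(J\bar R)$ for every finitely generated graded $\cG(I)$-module $M$. Both sides are additive in $M$, so we may assume that $M$ is a shift of $\cG(I)/P$ for a graded prime $P$. If $\n M\ne0$, some element of $\n$ is a nonzerodivisor on $M$, hence on $M\otimes_A\cG(J)$, and both sides vanish. If $\n M=0$, then
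$$\Gamma_\m(M\otimes_A\cG(J))=M\otimes_{A/\n}\Gamma_\m(\cG(J\bar R)).$$
The Hilbert series of this module is the product of those of its factors. Since $\dim R=\dim A+\dim\bar R$, the result follows.
\end{proof}

For ideals in disjoint sets of variables, the decomposition of the associated graded ring used above appears in \cite{HTT}. We shall treat such ideals in the following setting.

\begin{df}\label{D:product}
Let $(R_i,\m_i)$, $1\le i\le c$, be Noetherian local algebras over a field $k$, of dimensions $d_i\ge1$. A Noetherian local ring $(R,\m)$ is a \emph{local product} of the $R_i$ if it is a flat algebra over $R_1\otimes_k\dots\otimes_kR_c$ and $\m=\m_1R+\dots+\m_cR$.
\end{df}

The situation of \cite{ASV} is $R_i=k[X_i]_{(X_i)}$ and $R=k[X_1,\dots,X_c]_{(X_1,\dots,X_c)}$ for disjoint sets of variables $X_i$. Power series rings, and quotients of these examples, also qualify. In general $R$ is flat over $R_c$, and $R/\m_cR$ is a local product of $R_1,\dots,R_{c-1}$ (a field if $c=1$). By induction, $\dim R=d_1+\dots+d_c$.

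\begin{cor}\label{C:product}
Let $R$ be a local product of $R_1,\dots,R_c$, and let $I_i\subset R_i$ be arbitrary ideals. Then
$$j(I_1R+\dots+I_cR)=j(I_1)\cdots j(I_c).$$
\end{cor}

\begin{proof}
Let $J=\sum_{i<c}I_iR$. Each $R/J^n$ is flat over a ring of the form $T\otimes_kR_c$, and hence over $R_c$. Apply Theorem~\ref{T:flat} with $A=R_c$, and use induction on $c$.
\end{proof}

\section{Saturated powers and volumes}\label{S:volumes}

From now on $d\ge1$. Let $S_n=I^n:\m^\infty$, so that $\eps(I)=d!\limsup_n\lambda(S_n/I^n)/n^d$. For $r\ge1$ let $\fa_r=\fa_r(I)$ be the image of $\Gamma_\m(\cR(I)/u^r\cR(I))$ in $\cG$. This defines a chain of graded ideals $\Gamma_\m(\cG)=\fa_1\supset\fa_2\supset\cdots$. The degree $n$ component of $\fa_r$ is the image of $\Gamma_\m(I^n/I^{n+r})$ in $I^n/I^{n+1}$. Put
$$
h(n,r)=\lambda([\fa_r]_n),\qquad \beta(a,b)=\lambda\big(S_b/(S_b\cap I^a)\big)\quad(0\le a\le b).
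$$
Then $\beta$ is non-decreasing in $a$ and non-increasing in $b$, and $\beta(0,b)=0$. Moreover, there is a constant $C$ such that
\begin{equation}\label{e:difference}
\beta(a+1,b)-\beta(a,b)=h(a,b-a)\le h(a,1)\le C(a+1)^{d-1}\qquad(a<b).
\end{equation}
These lengths do not change under a flat local extension $R\to R'$ in which $\m R'$ is the maximal ideal. By \cite[$0_{\rm III}$, 10.3.1]{EGA}, \emph{we may and do assume in Sections~\ref{S:volumes}--\ref{S:persistent} that $R$ is complete with algebraically closed residue field.}

We need three known results. The first is a form of the linear growth of primary decompositions, proved by Swanson \cite{Sw} for powers of one ideal. For products of ideals see \cite{Sharp, Yao}.

\begin{lem}\label{L:linear}
Let $K,\fb,\fc$ be ideals in a Noetherian ring. There is an integer $C\geq 1$ such that $(\fc K^n:\fb^\infty)\cap\fb^{Cn}\subset\fc K^n$ for all $n\ge1$.
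\end{lem}

Indeed, those papers give $C$ and primary decompositions of the ideals $\fc K^n$ in which each component $Q$ contains $(\sqrt Q)^{Cn}$. Such a component contains either $\fb^{Cn}$ or $\fc K^n:\fb^\infty$.

\begin{lem}[{\cite[Lemma 4.3]{C13}, \cite[Section 4]{C14}}]\label{L:valuation}
Let $(A,\n)$ be a complete Noetherian local domain of dimension $\delta\ge1$ with algebraically closed residue field. There are rationally independent real numbers $\omega_1,\dots,\omega_\delta\ge1$, an integer $\alpha\geq 1$, and a surjective homomorphism $v:\operatorname{Frac}(A)^*\to\Z^\delta$ with $v(A\setminus0)\subset\N^\delta$, such that:
\begin{enumerate}
\item[(a)] $\bar v(f)=\langle\omega,v(f)\rangle$ is a valuation dominating $A$, with residue field $A/\n$;
\item[(b)] if $f\in A$ and $\bar v(f)\ge\alpha n$, then $f\in\n^n$.
\end{enumerate}
\end{lem}

We write $v(E)$ for $v(E\setminus0)$. Let $0\neq g\in A$, and let $E'\subset E\subset g^{-1}A$ be modules over a local subring that is dominated by $A$ and has the same residue field. The valuation $\bar v$ filters $E$ with quotients of length at most one, and it takes finitely many values on $E$ below any bound. So if $E'$ contains every $f\in E$ with $\bar v(f)\ge\gamma$, then
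\begin{equation}\label{e:count}
\lambda(E/E')=\#\big(v(E)\setminus v(E')\big),
\end{equation}
and each point $z$ counted here satisfies $\langle\omega,z\rangle<\gamma$.

\begin{lem}[{\cite[Theorem 1.6 and its proof]{KK}}]\label{L:semigroup}
Let $T_n$, $n\ge1$, be subsets of a lattice $\Lambda$ of rank $d$ such that $T_n+T_{n'}\subset T_{n+n'}$ and $T_1-T_1$ generates $\Lambda$. Then the closure $\Delta$ of $\bigcup_n\frac1nT_n$ is convex. For each compact set $K$ in the interior of $\Delta$, some finitely generated subsemigroup of $\bigcup_n\{n\}\times T_n$ contains $\{n\}\times(nK\cap\Lambda)$ for all large $n$.
\end{lem}

In particular, $\#(T_n\cap nU)/n^d$ tends to $\vol(\Delta\cap U)$ for every bounded convex set $U$, where $\vol$ gives $\Lambda$ covolume one.

The next result is a two-variable version of Cutkosky's theorem that $\eps(I)$ is a limit \cite{C26}. A prime filtration, and multiplication by a fixed element to lift saturated powers from $R/P$ to $R$, are also used in that paper.

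\begin{prop}\label{P:volume}
There is a continuous function $V=V_I$ on $\{0\le x\le y\}$, homogeneous of degree $d$, such that for $0<x<y$
$$\beta(a,b)/n^d\to V(x,y)\qquad\text{as }n\to\infty,\ a/n\to x,\ b/n\to y.$$
Furthermore, $V_I=\sum_P\lambda(R_P)V_{I(R/P)}$, where $P$ ranges over the primes with $\dim R/P=d$.
\end{prop}

\begin{proof}
We first take integers $0<x<y$ and $a=xn$, $b=yn$. For $\xi\in\{0,x\}$ put $L^\xi_n=S_{yn}\cap I^{\xi n}$. Choose a filtration $0=M_0\subset\dots\subset M_q=R$ whose factors are of the form $R/P$ with $P$ prime. Consider one factor $M_i/M_{i-1}\simeq D=R/P$. For an ideal $L$ of $R$ let $L^*$ be the image of $L\cap M_i$ in $D$. It contains $LD$. The number $\beta(xn,yn)$ is the sum, over all factors, of the lengths
$$\lambda_n=\lambda\big((L^0_n)^*/(L^x_n)^*\big).$$
We show that $\lambda_n/n^d$ has a limit that depends only on $D$ and $ID$, and vanishes if $\dim D<d$.

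By the Artin-Rees lemma there is $\kappa$ such that $(I^b)^*=I^{b-\kappa}(I^\kappa)^*$ for $b\ge\kappa$. Since $S_b^*\subset(I^b)^*:\m^\infty$, Lemma~\ref{L:linear} gives $C$ such that, for large $n$,
\begin{equation}\label{e:truncate}
(L^0_n)^*\cap\m^{Cn}D\subset(I^{yn})^*\subset(L^x_n)^*.
\end{equation}
Hence $\lambda_n=O(n^{\dim D})$, and we may assume that $\dim D=d$. If $ID=0$, then $(L^0_n)^*=0$ for large $n$, so we also assume that $ID\ne0$.

Take $v$ as in Lemma~\ref{L:valuation} for $D$, and put $\bar L^\xi_n=(I^{yn}D:\m^\infty)\cap I^{\xi n}D$. The sets $v(\bar L^\xi_n)$ are non-empty and stable under adding $v(D)$, so they satisfy the hypotheses of Lemma~\ref{L:semigroup} in $\Z^d$. Let $\Delta^\xi$ be the resulting convex set. We claim that
\begin{equation}\label{e:claim}
\#\big(v((L^\xi_n)^*)\cap nU\big)/n^d\to\vol(\Delta^\xi\cap U)
\end{equation}
for each simplex $U=\{z\in\R^d_{\ge0}\mid\langle\omega,z\rangle<\gamma\}$. The upper bound follows from the inclusion $(L^\xi_n)^*\subset\bar L^\xi_{n-\kappa}$.

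For the lower bound let $K$ be a compact subset of the interior of $\Delta^\xi\cap U$. By Lemma~\ref{L:semigroup} there are finitely many elements $f_l\in\bar L^\xi_{n_l}$ such that, for large $n$, each lattice point of $nK$ is the value of a product $\prod f_l^{p_l}$ with $\sum p_ln_l=n$. Lift $f_l$ to $F_l\in I^{\xi n_l}$, and let $F=\prod F_l^{p_l}$. A power of $\m$ multiplies $F_l$ into $I^{yn_l}+P$. As $P$ is a minimal prime, $gP^N=0$ for some $N$ and some $g\notin P$. Put $N'=Ny\max_ln_l$. A power of $\m$ multiplies $gF$ into
$$g\prod_l(I^{yn_l}+P)^{p_l}\subset I^{yn-N'},$$
because the terms with at least $N$ factors $P$ vanish. Fix $g'\in I^{N'}\setminus P$. Then $gg'F\in L^\xi_n$. So $v((L^\xi_n)^*)$ contains the translate of $nK\cap\Z^d$ by the fixed vector $v(gg')$. This proves \eqref{e:claim}.

By \eqref{e:count}, \eqref{e:truncate} and \eqref{e:claim}, the sequence $\lambda_n/n^d$ tends to $\vol((\Delta^0\setminus\Delta^x)\cap U)$ for every large $\gamma$. Its limit is therefore $\vol(\Delta^0\setminus\Delta^x)$. The case $R=D$ identifies this number with $V_{ID}(x,y)$. Since $D$ occurs $\lambda(R_P)$ times in the filtration, both assertions are proved for $a=xn$ and $b=yn$.

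Now extend $V$ to rational points by homogeneity. By \eqref{e:difference} the function $V(\cdot,1)$ is Lipschitz, so $V$ extends to a continuous homogeneous function with $V(0,y)=0$. Given real numbers $0<x<y$, choose positive rationals $x^-<x<x^+<y^-<y<y^+$ with common denominator $p$, and put $n'=p\lfloor n/p\rfloor$. For large $n$ we have
$$\beta(x^-n',y^+n')\le\beta(a,b)\le\beta(x^+n',y^-n').$$
The general case follows from the continuity of $V$.
\end{proof}

\section{Saturated powers and convexity}\label{S:convexity}

The following property of $V$ is the source of the optimal upper bound in Section~\ref{S:inequalities}. We reduce it to the convexity of the volume of a co-convex set; compare \cite{KT}.

\begin{thm}\label{T:convex}
For $0<y<y'$, the function $x\mapsto V(x,y)-V(x,y')$ is convex on $[0,y]$.
\end{thm}

\begin{proof}
By Proposition~\ref{P:volume} we may assume that $R$ is a complete domain and $I\ne0$. By homogeneity and continuity, it suffices to take integers $y<y'$ and to prove midpoint convexity at integers $x_0$, $x_1$ and $(x_0+x_1)/2$ in $(0,y)$.

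\emph{Step 1: passing to Rees valuations.}
Multiply the Rees valuations of $I$ by positive integers to obtain integer-valued valuations $w_i$ that take a common value $\ell$ on $I$. Put $J_n=\{f\in R\mid w_i(f)\ge n\text{ for all }i\}$. Then $J_{\ell n}$ is the integral closure of $I^n$ \cite[Chapter 10]{HS}. As $R$ is analytically unramified, Rees's theorem \cite[Theorem 9.1.2]{HS} gives $\kappa$ such that
\begin{equation}\label{e:sandwich}
I^{\lceil n/\ell\rceil}\subset J_n\subset I^{\lfloor n/\ell\rfloor-\kappa},
\end{equation}
where non-positive powers equal $R$. In particular $\bigoplus_{n\geq 0}J_nX^n$ is finite over $R[IX^\ell]$, so it is a Noetherian domain of dimension $d+1$.

Let $w_1,\dots,w_\mu$ be those $w_i$ that are not centered at $\m$. Then $\tilde J_n=J_n:\m^\infty$ is defined by the conditions $w_i(f)\ge n$ for $i\le\mu$. By \eqref{e:sandwich} and Proposition~\ref{P:volume}, for integers $0<x<y$ we have
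\begin{equation}\label{e:slab}
\ell^{-d}\big(V(x,y)-V(x,y')\big)=\lim_{n\to\infty} n^{-d}\lambda\big((\tilde J_{yn}+J_{xn})/(\tilde J_{y'n}+J_{xn})\big).
\end{equation}
Put $K_{q,l}=\{f\in\tilde J_q\mid w_i(f)>q\text{ for }i<l\}$, so that $K_{q,1}=\tilde J_q$ and $K_{q,\mu+1}=\tilde J_{q+1}$. The length in \eqref{e:slab} is the sum over $l=1,\dots,\mu$ of the numbers
$$
N_n(x)=\sum_{yn\le q<y'n}\lambda\big(K_{q,l}/(K_{q,l+1}+K_{q,l}\cap J_{xn})\big).
$$
Fix $l$ and write $w=w_l$. We show that $\lim_n N_n(x)/n^d$ exists and is midpoint convex.

\emph{Step 2: the graded ring of $w$.}
The ring $\bigoplus_q\{f\in R\mid w(f)\ge q\}/\{f\in R\mid w(f)>q\}$ is a domain. In its component of degree $q$, let $B_q$ be the image of $J_q$, and for $0\le a\le q$ let $E^a_q$ be the image of $K_{q,l}\cap J_a$. The summands of $N_n(x)$ are $\lambda(E^0_q/E^{xn}_q)$. The definitions give
$$
E^a_qE^{a'}_{q'}\subset E^{a+a'}_{q+q'},\qquad B_pE^a_q\subset E^{a+p}_{q+p}\subset E^a_{q+p},\qquad \m^qE^0_q\subset E^q_q\subset B_q.
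$$
The domain $B=\bigoplus_qB_q$ is a proper quotient of $\bigoplus_n J_nX^n$, so it is Noetherian of dimension at most $d$. Moreover, $\fc=\bigoplus_qE^q_q$ is an ideal of $B$. Choose $\pi\in\m$ with $w(\pi)=0$ and regard it as a nonzero element of $B_0$. Then $E^0_q\subset\pi^{-q}\fc$. If $\fc=0$, then $N_n(x)=0$, so assume that $\fc\ne0$.

Let $\fN=\m B+B_+$. We have $\m^NB_q\subset\fN^N\cap B_q\subset\m^{N-q}B_q$, and each $B_q$ is $\m$-adically complete. Hence the $\fN$-adic completion of $B$ is $\prod_qB_q$, which is a domain. Its dimension $\delta$ satisfies $1\le\delta\le d$. Take $v$ and $\alpha$ as in Lemma~\ref{L:valuation} for this ring, and take $C$ as in Lemma~\ref{L:linear} for $K=\pi B$, $\fb=\m B$ and $\fc$.

Suppose that $q\geq 1$, $f\in E^0_q$ and $\bar v(f)\ge\alpha(C+1)q$. Then
$$\pi^qf\in\fN^{(C+1)q}\cap B_q\subset\m^{Cq}B\qquad\text{and}\qquad \m^q\pi^qf\subset\pi^q\fc.$$
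By Lemma~\ref{L:linear}, $\pi^qf\in\pi^q\fc$, that is, $f\in E^q_q$. So \eqref{e:count} applies and gives
\begin{equation}\label{e:E}
\lambda(E^0_q/E^a_q)=\#\big(v(E^0_q)\setminus v(E^a_q)\big).
\end{equation}
The points $z$ counted here lie in $-qv(\pi)+\N^\delta$ and satisfy $\langle\omega,z\rangle<\alpha(C+1)q$. Thus they have norm $O(q)$.

\emph{Step 3: counting lattice points.}
Let $\Lambda$ be the group generated by the semigroup $\Sigma=\{(q,v(f))\mid0\ne f\in B_q\}$. Since $\bar v\ge1$ on $\fN$, the number of points of $\Sigma$ with $\bar v(f)<N$ is at most $\lambda(B/\fN^N)=O(N^d)$. Hence $\Lambda$ has rank at most $d$. For integers $0\le x\le y$ put
$$T^x_n=\{(q,v(f))\mid q\ge yn,\ 0\ne f\in E^{xn}_q\}\subset\Lambda.$$
By \eqref{e:E}, $N_n(x)$ counts the points of $T^0_n\setminus T^x_n$ with $q<y'n$, and these points have norm $O(n)$. If $\Lambda$ has rank less than $d$, then $N_n(x)/n^d\to0$ and we are done.

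Assume that the rank is $d$. The sets $T^x_n$ are stable under adding $\Sigma$, and they are non-empty because $\fc\ne0$ and $B_\ell\ne0$. Also $T^x_n+T^x_{n'}\subset T^x_{n+n'}$. Lemma~\ref{L:semigroup} now gives closed convex sets $\Delta^x\subset\Delta^0$ in $\Lambda\otimes\R$ such that
\begin{equation}\label{e:covolume}
\lim_{n\to\infty} N_n(x)/n^d=\vol\big((\Delta^0\setminus\Delta^x)\cap\{q<y'\}\big).
\end{equation}

Let $x=(x_0+x_1)/2$. From $T^{x_0}_n+T^{x_1}_n\subset T^x_{2n}$ we get $\frac12(\Delta^{x_0}+\Delta^{x_1})\subset\Delta^x$. All these convex sets are stable under adding non-negative multiples of the nonzero vector $\zeta=(0,v(\pi))$. So on a line $L$ parallel to $\zeta$, each $\Delta^\xi$ cuts out the points beyond some threshold $\tau_\xi\in[-\infty,\infty]$. Writing $|\cdot|$ for length on $L$, we claim that
$$2\,|L\cap(\Delta^0\setminus\Delta^x)|\le|L\cap(\Delta^0\setminus\Delta^{x_0})|+|L\cap(\Delta^0\setminus\Delta^{x_1})|.$$
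Suppose that the right side is finite. If $\tau_0$ is infinite, then $\tau_{x_0}=\tau_{x_1}=\tau_0$ and the left side is zero. Otherwise the thresholds are finite, and $2\tau_x\le\tau_{x_0}+\tau_{x_1}$. This proves the claim. The half-space $\{q<y'\}$ is a union of such lines, so Fubini's theorem shows that \eqref{e:covolume} is midpoint convex.
\end{proof}

\section{The persistent $j$-multiplicity}\label{S:persistent}

To differentiate the limit in Proposition~\ref{P:volume}, we need two estimates on $h$.

\begin{lem}\label{L:h}
There are constants $n_0$ and $C$ such that, for all $r\ge1$,
\begin{enumerate}
\item[(a)] $h(n,r)\le h(n+1,r)$ if $n\ge n_0$;
\item[(b)] $0\le h(n,1)-h(n,r)\le Crn^{d-2}$ if $n\ge Cr$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The residue field is infinite, so some element of $\cG_1$ avoids all associated primes of $\fa_1$ that do not contain $\cG_+$. Multiplication by it is injective on $\fa_1$ in all degrees $n\ge n_0$, for some $n_0$. The same then holds on each $\fa_r\subset\fa_1$.

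(b) If $f\in\cR(I)$ and $\m^Nf\subset u\cR(I)$, then $\m^{Nr}f^r\subset u^r\cR(I)$, and likewise for a product of $r$ such elements. Hence $\fa_1^r\subset\fa_r$. None of the primes in \eqref{e:assoc} contains $\fa_1$ or $\cG_+$, so there is a homogeneous element $g\in\fa_1$ of degree $q>0$ outside all of them. If there are no such primes, take $g=0$. The module $\fa_1/g\fa_1$ has dimension less than $d$, and $g^{r-1}\fa_1\subset\fa_r$. Therefore
$$h(n,1)-h(n,r)\le\sum_{i=0}^{r-2}\lambda\big([\fa_1/g\fa_1]_{n-iq}\big).$$
For $n\ge2qr$ each summand is $O(n^{d-2})$, uniformly in $i$ and $r$.
\end{proof}

\begin{thm}\label{T:persistent}
Let $I$ be an ideal in a Noetherian local ring of dimension $d\ge1$.
\begin{enumerate}
\item[(a)] For each $t\ge1$, the quotient $(d-1)!\,h(n,r)/n^{d-1}$ has a limit $j_t(I)$ as $n\to\infty$ and $r/n\to t-1$.
\item[(b)] The function $t\mapsto j_t(I)$ is continuous and non-increasing on $[1,\infty)$, and $j_1(I)=j(I)$. It is constant if $d=1$, and it is a convex function of $t^{d-1}$ if $d\ge2$.
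\item[(c)] We have $\displaystyle\eps(I)=d\int_1^\infty j_t(I)\,t^{-d-1}\,dt$.
\end{enumerate}
\end{thm}

\begin{proof}
As $y'\to\infty$, the function $V(x,y')=x^dV(1,y'/x)$ tends to a non-negative multiple of $x^d$. So $V(\cdot,y)$ is convex by Theorem~\ref{T:convex}. Let $V_x$ be its right derivative, and put $f(t)=(d-1)!\,V_x(1,t)$ for $t>1$. By homogeneity,
$$(d-1)!\,V_x(x,y)=x^{d-1}f(y/x)\qquad(0<x<y).$$
The convex function in Theorem~\ref{T:convex} is non-negative and vanishes at $0$. Hence, for $y<y'$, the function $x^{d-1}\big(f(y/x)-f(y'/x)\big)$ is non-negative and non-decreasing on $(0,y)$. In particular $f$ is non-increasing.

Let $d\ge2$ and write $f(t)=F(t^{d-1})$. Then $(F(\sigma)-F(\theta\sigma))/\sigma$ is non-increasing in $\sigma>1$ for each $\theta>1$. Thus $F$ is convex on each progression $\{\theta,\theta^2,\dots\}$. Taking $\theta=2^{1/2^i}$ for all $i$, we see that $F$ is convex on a dense subset of $(1,\infty)$. Being monotone, it is convex and continuous on $(1,\infty)$. If $d=1$, the image of $I$ in each one-dimensional quotient domain of $R$ is zero or primary to the maximal ideal. By Proposition~\ref{P:volume}, $V(x,y)$ is then independent of $y$, so $f$ is constant. In both cases $f$ is continuous, and so $V(\cdot,y)$ is differentiable on $(0,y)$.

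Now let $t>1$ and $r/n\to t-1$. Put $b=n+r$ and $p=\lfloor\eta n\rfloor$, with $\eta>0$ small. By Lemma~\ref{L:h}(a), $h(a,b-a)$ is non-decreasing in $a$ for $n_0\le a<b$. So \eqref{e:difference} gives
$$\beta(n,b)-\beta(n-p,b)\le p\,h(n,r)\le\beta(n+p,b)-\beta(n,b).$$
Divide by $pn^{d-1}$, let $n\to\infty$, and then let $\eta\to0$. This proves (a) for $t>1$, with $j_t(I)=f(t)$. Lemma~\ref{L:h}(b) gives (a) for $t=1$, with $j_1(I)=j(I)$. It also gives $j(I)-j_t(I)=O(t-1)$ as $t\to1$, which completes the proof of (b).

Finally, $\lambda(S_n/I^n)=\beta(n,n)=\sum_{a<n}h(a,n-a)$. By (a), \eqref{e:difference} and dominated convergence, $d!\,\beta(n,n)/n^d$ tends to $d\int_0^1x^{d-1}j_{1/x}(I)\,dx$. Substituting $t=1/x$ gives (c).
\end{proof}

\begin{rem}
For homogeneous ideals in graded domains, Das, Roy and Trivedi \cite{DRT} express $\eps(I)$ as the integral of a density function whose variable is the normalized internal degree. The function $j_t(I)$ requires no grading.
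\end{rem}

\section{The $\eps$-multiplicity of sums of ideals}\label{S:eps}

For a bounded measurable function $f$ on $[1,\infty)$ put
$$\Phi_d[f](s)=\frac1{(d-1)!}\int_0^\infty e^{-x}x^{d-1}f(1+s/x)\,dx.$$
The function $\Phi_I$ of \eqref{e:Phi} is $\Phi_d[f]$ for $f(t)=j_t(I)$. If $\psi$ is bounded and measurable on $[0,\infty)$, the substitutions $s=(t-1)x$ and $y=tx$ give
\begin{equation}\label{e:pairing}
\int_0^\infty e^{-s}\Phi_d[f](s)\psi(s)\,ds=d\int_1^\infty f(t)\psi^\sharp(t)\,t^{-d-1}\,dt,
\end{equation}
where
$$\psi^\sharp(t)=\frac1{d!}\int_0^\infty e^{-y}y^d\,\psi\big((1-1/t)y\big)\,dy.$$

\begin{prop}\label{P:Phi}
The function $\Phi_I$ is continuous, non-negative and non-increasing on $[0,\infty)$. It satisfies $\Phi_I(0)=j(I)$ and $\int_0^\infty e^{-s}\Phi_I(s)\,ds=\eps(I)$. Furthermore,
\begin{equation}\label{e:series}
\Phi_I(s)=\lim_{n\to\infty}n^{-d}H\big(\fa_{\lfloor sn\rfloor+1}(I),e^{-1/n}\big).
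\end{equation}
\end{prop}

\begin{proof}
The first assertions follow from Theorem~\ref{T:persistent} and from \eqref{e:pairing} with $\psi=1$. The $n$-th term in \eqref{e:series} equals
$$\int_0^\infty n^{1-d}\,h\big(\lfloor xn\rfloor,\lfloor sn\rfloor+1\big)\,e^{-\lfloor xn\rfloor/n}\,dx.$$
By \eqref{e:difference} the integrand is at most $C(1+x)^{d-1}e^{1-x}$. Now apply Theorem~\ref{T:persistent}(a) and dominated convergence.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{T:product}
Let $R$ be a local product of $R_1,\dots,R_c$, let $I_i\subset R_i$ be arbitrary ideals, and let $I=I_1R+\dots+I_cR$. Then
$$\Phi_I(s)=\Phi_{I_1}(s)\cdots\Phi_{I_c}(s)\qquad\text{for all }s\ge0.$$
In particular,
$$\eps(I)=\int_0^\infty e^{-s}\,\Phi_{I_1}(s)\cdots\Phi_{I_c}(s)\,ds.$$
\end{thm}

\begin{proof}
By Proposition~\ref{P:Phi}, it suffices to show that $H(\fa_r(I),X)=\prod_iH(\fa_r(I_i),X)$ for all $r\geq 1$. Let $T=R_1\otimes_k\dots\otimes_kR_c$, $K=\sum_i I_iT$ and $\fM=\sum_i\m_iT$. Each $\cR(I_i)$ is torsion-free, hence flat, over $k[u]$. So the tensor product of these rings over $k[u]$ embeds in $T[u,u^{-1}]$, and its image is $\cR(K)$. Put $\Omega=k[u]/(u^r)$ and $A_i=\cR(I_i)/u^r\cR(I_i)$. Then
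$$A:=\cR(K)/u^r\cR(K)=A_1\otimes_\Omega\dots\otimes_\Omega A_c,\qquad A/uA=\cG(I_1)\otimes_k\dots\otimes_k\cG(I_c).$$
Each $A_i$ is flat, hence free, over the Artinian local ring $\Omega$. Therefore
$$\Gamma_\fM(A)\subset\Gamma_{\m_i}(A)=A_1\otimes_\Omega\dots\otimes_\Omega\Gamma_{\m_i}(A_i)\otimes_\Omega\dots\otimes_\Omega A_c$$
for each $i$. So the image of $\Gamma_\fM(A)$ in $A/uA$ lies in
$$\bigcap_{i=1}^c\cG(I_1)\otimes_k\dots\otimes_k\fa_r(I_i)\otimes_k\dots\otimes_k\cG(I_c)=\fa_r(I_1)\otimes_k\dots\otimes_k\fa_r(I_c).$$
The image is all of this subspace, since a tensor product of elements of the $\Gamma_{\m_i}(A_i)$ is killed by a power of $\fM$.

The flat extension $T\to R$ commutes with extended Rees algebras, with images, and with torsion for the finitely generated ideal $\fM$. Hence
$$\fa_r(I)=\big(\fa_r(I_1)\otimes_k\dots\otimes_k\fa_r(I_c)\big)\otimes_TR.$$
Since $(T/\fM)\otimes_TR=R/\m$, we have $\lambda\big((M_1\otimes_k\dots\otimes_kM_c)\otimes_TR\big)=\prod_i\lambda(M_i)$ for $R_i$-modules $M_i$ of finite length. The identity of Hilbert series follows.
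\end{proof}

\begin{rem}
The formula for $\fa_r(I)$ is an analogue of the K\"unneth formula for persistence modules \cite{PSS}, which explains our terminology. The exponential weight is suggested by the proof of \cite[Proposition 4.5]{ASV}. A product formula in a similar spirit holds for Hilbert-Kunz density functions \cite{Mo}.
\end{rem}

\section{The persistent $j$-multiplicity of monomial ideals and volumes}\label{S:monomial}

Let $I\ne0$ be a monomial ideal in $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$ with Newton polyhedron $P$. Let $Q$ be the polyhedron of all $w\in\R^d_{\ge0}$ such that $\langle w,p\rangle\ge1$ for all $p\in P$. For $z\in\R^d_{\ge0}$ put
$$\nu(z)=\min_{w\in Q}\langle w,z\rangle,\qquad\hat\nu(z)=\min_{w\in Q,\ w_1\cdots w_d=0}\langle w,z\rangle,$$
where the minimum of the empty set is $\infty$. Both functions are concave and homogeneous, and $xP=\{\nu\ge x\}$ for $x>0$. All regions below are subsets of $\R^d_{\ge0}$, and $\Vol=d!\vol$. The case $t=1$ of the next result is the volume formula of \cite[Theorem 3.2]{JM}.

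\begin{prop}\label{P:monomial}
For $t\ge1$ and $s\ge0$,
$$j_t(I)=\Vol\{\nu\le1,\ \hat\nu>t\nu\},\qquad\Phi_I(s)=\int_{\{\hat\nu-\nu>s\}}e^{-\nu(z)}\,dz.$$
\end{prop}

\begin{proof}
The monomial with exponent $z$ lies in $\overline{I^n}$ if and only if $\nu(z)\ge n$. Since the minima are attained at vertices of $Q$, it lies in $\overline{I^n}:\m^\infty=\bigcap_i(\overline{I^n}:x_i^\infty)$ if and only if $\hat\nu(z)\ge n$. Where $\hat\nu>\nu$, the value of $\nu$ is attained at a vertex with positive coordinates, so $\{\nu\le1,\ \hat\nu>\nu\}$ is bounded. As $I^n\subset\overline{I^n}\subset I^{n-\kappa}$ for some $\kappa$, counting lattice points gives
\begin{equation}\label{e:Vmonomial}
V(x,y)=\vol\{\nu<x,\ \hat\nu>y\}\qquad(0<x<y).
\end{equation}
Let $f(t)=\Vol\{\nu\le1,\ \hat\nu>t\nu\}$. By homogeneity, $\vol\{\nu\le x,\ \hat\nu/\nu>t\}=x^df(t)/d!$. So the map $(\nu,\hat\nu/\nu)$ carries Lebesgue measure on $\{\hat\nu>\nu\}$ to a product measure. It follows that
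$$V(x,y)=\int_0^x\frac{\xi^{d-1}}{(d-1)!}f(y/\xi)\,d\xi,\qquad\int_{\{\hat\nu-\nu>s\}}e^{-\nu}\,dz=\Phi_d[f](s).$$
The first equality shows that $f(t)=j_t(I)$ almost everywhere. Both functions are right continuous, so they agree on $[1,\infty)$.
\end{proof}

\begin{ex}\label{ex:extremal}
Let $d\ge2$, and write $\sigma=z_1+\dots+z_{d-1}$ and $a_+=\max(a,0)$. Given finitely many rational numbers $\tau_i>1$ and $\gamma_i>0$, consider the rational polyhedron
$$P_0=\Big\{z\in\R^d_{\ge0}\ \Big|\ \sigma\ge1,\ z_d\ge\sum_i\gamma_i(1-\sigma/\tau_i)_+\Big\}.$$
A suitable multiple $NP_0$ is the Newton polyhedron of a monomial ideal $I$, and $\hat\nu=\sigma/N$. By \eqref{e:Vmonomial},
$$V(x,y)=N^d\sum_i\gamma_i\int_y^\infty\frac{\sigma^{d-2}}{(d-2)!}\,(x-\sigma/\tau_i)_+\,d\sigma.$$
Differentiating in $x$, we obtain
$$j_t(I)=N^d\sum_i\gamma_i\,(\tau_i^{d-1}-t^{d-1})_+.$$
For instance, let $0<p<q$ and $I=(x_1,\dots,x_{d-1})^p\cap\m^q$. Here there is one term, with $\gamma=\tau=q/p$ and $N=p$, so $j_t(I)=q\,(q^{d-1}-(pt)^{d-1})_+$.
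\end{ex}

For $d\ge2$ let $\cC_d$ be the set of non-increasing functions $f:(1,\infty)\to[0,1]$ that are convex in $t^{d-1}$. By Theorem~\ref{T:persistent}, the function $j_t(I)/j(I)$ belongs to $\cC_d$ for every ideal with $j(I)\ne0$ in a local ring of dimension $d$. Up to taking limits, there is no other restriction.

\begin{prop}\label{P:dense}
Every $f\in\cC_d$ is a pointwise limit of functions $j_t(I)/j(I)$, where $I$ is a monomial ideal in $d$ variables.
\end{prop}

\begin{proof}
Write $f(t)=F(t^{d-1})$ and set $F(1)=1$. For a positive integer $M$, the function $F(\sigma)(1-(\sigma-1)/M)_+$ is convex and non-increasing on $[1,\infty)$. Its linear interpolation at the points $1+i/M$, $i\in\N$, tends pointwise to $F$ as $M\to\infty$. This interpolation is a convex combination of finitely many functions $(\tau^{d-1}-\sigma)_+/(\tau^{d-1}-1)$ with $\tau>1$. Approximate the coefficients and the numbers $\tau$ by rationals, and apply Example~\ref{ex:extremal}.
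\end{proof}

\section{Inequalities on the $\eps$-multiplicity of sums of ideals}\label{S:inequalities}

In this section $R$ is a local product of $R_1,\dots,R_c$ and $I=I_1R+\dots+I_cR$. By Proposition~\ref{P:Phi} we have $\eps(I_i)\le j(I_i)$, and these two numbers vanish together. If they vanish for some $i$, then $\eps(I)=0$ by Theorem~\ref{T:product}. So we assume that all $j(I_i)$ are nonzero.

\begin{thm}\label{T:super}
We have
$$\eps(I)\ge\eps(I_1)\cdots\eps(I_c),$$
with equality if and only if $\eps(I_i)=j(I_i)$ for all but at most one $i$. If $R_i$ is regular, then $\eps(I_i)=j(I_i)$ if and only if $I_i$ is $\m_i$-primary.
\end{thm}

\begin{proof}
We integrate with respect to the probability measure $e^{-s}ds$. For bounded, continuous, non-increasing functions $\phi$ and $\psi$, Chebyshev's identity reads
$$\int\phi\psi-\int\phi\int\psi=\frac12\iint\big(\phi(s)-\phi(s')\big)\big(\psi(s)-\psi(s')\big).$$
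The right side is non-negative, and it is positive unless $\phi$ or $\psi$ is constant. Also, $\Phi_{I_i}$ is constant if and only if $\eps(I_i)=j(I_i)$. The first assertion now follows from Theorem~\ref{T:product} by induction.

If $I_i$ is $\m_i$-primary, both multiplicities equal $e(I_i)$. Suppose that $R_i$ is regular and that $I_i$ lies in a prime $\mathfrak p\ne\m_i$. By the Zariski-Nagata theorem \cite[38.3]{Na}, the saturated powers of $I_i$ satisfy $S_b\subset\mathfrak p^{(b)}\subset\m_i^b$. Lemma~\ref{L:linear} then gives $S_b\subset I_i^{n+1}$ for $b\ge C(n+1)$. So $j_t(I_i)=0$ for $t>C$, and $\eps(I_i)<j(I_i)$ by Theorem~\ref{T:persistent}(c).
\end{proof}

Write $\rho(I)=\eps(I)/j(I)$. If $d_i=1$, then $\Phi_{I_i}$ is constant and the summand $I_i$ has no effect on $\rho(I)$. We therefore assume that all $d_i\ge2$. For $d\geq 2$ and $0<\varrho<1$, define $\tau>1$ and $f_{d,\varrho}\in\cC_d$ by
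$$\tau+\tau^2+\dots+\tau^{d-1}=\frac{d-1}{1-\varrho},\qquad f_{d,\varrho}(t)=\frac{(\tau^{d-1}-t^{d-1})_+}{\tau^{d-1}-1}.$$
Put $f_{d,0}=0$ and $f_{d,1}=1$. A direct integration shows that $d\int_1^\infty f_{d,\varrho}(t)\,t^{-d-1}dt=\varrho$. Define a continuous function on $[0,1]^c$ by
$$U(\varrho_1,\dots,\varrho_c)=\int_0^\infty e^{-s}\prod_{i=1}^c\Phi_{d_i}[f_{d_i,\varrho_i}](s)\,ds.$$
Since each factor is at most $1$, we have $U\le\min_i\varrho_i$.

\begin{thm}\label{T:optimal}
Fix $d_1,\dots,d_c\ge2$. Then
$$\rho(I_1)\cdots\rho(I_c)\le\frac{\eps(I)}{j(I_1)\cdots j(I_c)}\le U\big(\rho(I_1),\dots,\rho(I_c)\big).$$
Conversely, every point $(\varrho_1,\dots,\varrho_c,\varrho)\in[0,1]^{c+1}$ with $\varrho_1\cdots\varrho_c\le\varrho\le U(\varrho_1,\dots,\varrho_c)$ is a limit of points $(\rho(I_1),\dots,\rho(I_c),\rho(I))$, where $I_i$ is a monomial ideal in $d_i$ variables.
\end{thm}

\begin{proof}
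The middle term is $\rho(I)$ by Corollary~\ref{C:product}, and the lower bound is Theorem~\ref{T:super}. Put $f_i(t)=j_t(I_i)/j(I_i)$ and $\varrho_i=\rho(I_i)$. By Theorem~\ref{T:product},
\begin{equation}\label{e:rho}
\rho(I)=\int_0^\infty e^{-s}\prod_{i=1}^c\Phi_{d_i}[f_i](s)\,ds.
\end{equation}
We replace the $f_i$ by the $f_{d_i,\varrho_i}$ one at a time, and show that the integral does not decrease. If $\varrho_i=1$, then $f_i=1$ and nothing changes. Otherwise let $g=f_{d_i,\varrho_i}-f_i$, and let $\tau$ be the parameter of $f_{d_i,\varrho_i}$. By Theorem~\ref{T:persistent}(b), $g$ is a concave function of $t^{d_i-1}$ on $[1,\tau]$. Also $g(1)=0$, and $g\le0$ on $[\tau,\infty)$. So there is $t_0\ge1$ such that $g\ge0$ on $[1,t_0]$ and $g\le0$ on $[t_0,\infty)$.

The product $\psi$ of the other factors $\Phi_{d_l}[f_l]$ is non-increasing, and hence so is $\psi^\sharp$. Moreover, $\int_1^\infty g(t)\,t^{-d_i-1}dt=0$. By \eqref{e:pairing}, the replacement changes the integral by
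$$d_i\int_1^\infty g(t)\big(\psi^\sharp(t)-\psi^\sharp(t_0)\big)\,t^{-d_i-1}\,dt\ge0.$$
This proves the upper bound.

For the converse, take $f_i=(1-\theta)\varrho_i+\theta f_{d_i,\varrho_i}$ with $0\le\theta\le1$. This function lies in $\cC_{d_i}$, and $d_i\int_1^\infty f_i(t)\,t^{-d_i-1}dt=\varrho_i$. As $\theta$ goes from $0$ to $1$, the integral in \eqref{e:rho} moves continuously from $\varrho_1\cdots\varrho_c$ to $U(\varrho_1,\dots,\varrho_c)$. Choose $\theta$ so that it equals $\varrho$. Now approximate each $f_i$ as in Proposition~\ref{P:dense}, and use dominated convergence.
\end{proof}

\begin{ex}
By Example~\ref{ex:extremal}, the upper bound is attained when each $I_i$ has the form $(x_1,\dots,x_{d_i-1})^{p_i}\cap\m_i^{q_i}$ with $0<p_i<q_i$. In dimension two, $\Phi_2[f_{2,\varrho}](s)=e^{-s(1-\varrho)/\varrho}$. So for two ideals in two-dimensional rings the optimal inequalities are
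$$\varrho_1\varrho_2\le\rho(I)\le\frac{\varrho_1\varrho_2}{\varrho_1+\varrho_2-\varrho_1\varrho_2},\qquad\varrho_i=\rho(I_i).$$
\end{ex}

\section{The $\eps$-multiplicity of edge ideals}\label{S:edge}

Let $G$ be an $m$-uniform hypergraph, $m\geq 2$, with edge ideal $I(G)$. For an edge $E$ let $\chi_E$ be its incidence vector, and put $w(E)=\langle w,\chi_E\rangle$. In the notation of Section~\ref{S:monomial}, $Q$ consists of the vectors $w\ge0$ with $w(E)\ge1$ for all $E$. If $z\ne0$ and $\hat\nu(z)>\nu(z)$, then $z/\nu(z)$ lies on a face of $P$ with a strictly positive normal. Such a face is compact, so $z$ lies in the cone spanned by the $\chi_E$. For a point $z=\sum_E y_E\chi_E$ of this cone, with $y_E\geq0$, we have
\begin{equation}\label{e:edge}
\nu(z)=\sum_Ey_E=\frac1m\sum_iz_i,\qquad\hat\nu(z)-\nu(z)=\min_w\sum_Ey_E\,(w(E)-1),
\end{equation}
where $w$ ranges over the vectors in $Q$ with a zero coordinate.

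We call an edge of a graph an \emph{inner bridge} if it lies on no cycle and contains no node of degree one.

\begin{prop}\label{P:unicyclic}
Let $G$ be a simple graph with $c$ connected components, all unicyclic. If some cycle is even, then $\eps(I(G))=0$. Otherwise
$$\Phi_{I(G)}(s)=2^ce^{-(l+2b)s}\qquad\text{and}\qquad\eps(I(G))=\frac{2^c}{1+l+2b},$$
where $l$ is the total length of the cycles and $b$ is the number of inner bridges.
\end{prop}

\begin{proof}
By Theorem~\ref{T:product} it suffices to compute $\Phi_{I(G)}$ for connected $G$. Removing leaves one at a time, we see that the incidence matrix has determinant $0$ if the cycle is even and $\pm2$ if it is odd. In the first case the cone spanned by the $\chi_E$ has measure zero, so $\Phi_{I(G)}=0$.

Assume that the cycle is odd. Put $m_E=1$ for the edges of the cycle, $m_E=2$ for the inner bridges, and $m_E=0$ otherwise. We claim that on the cone
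\begin{equation}\label{e:min}
\hat\nu(z)-\nu(z)=\min\{y_E/m_E\mid m_E>0\}.
\end{equation}
Let $w\in Q$ vanish at some node. Then $|2w_x-1|\ge1$ for a node $x$ that is not a leaf: take that node, or its neighbor if it is a leaf. Walk from $x$ to the cycle, once around it, and back. This closed walk has odd length and uses each edge $E$ at most $m_E$ times. The alternating sum of the numbers $w(E)-1$ along it is $2w_x-1$. Hence $\sum_E m_E(w(E)-1)\ge1$, which gives the inequality $\ge$ in \eqref{e:min}.

For the other inequality we exhibit, for each $E$ with $m_E>0$, a vector $w\in Q$ with a zero coordinate such that $w(E)=1+1/m_E$ and $w(E')=1$ for $E'\ne E$. If $E$ lies on the cycle, color the tree $G-E$ alternately with $1$ and $0$, giving both ends of $E$ the value $1$. If $E$ is an inner bridge, put $w=1/2$ on the component of $G-E$ that contains the cycle. Color the other component, a tree with at least two nodes, alternately with $1$ and $0$, starting with $1$ at the end of $E$. This proves \eqref{e:min}.

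By Proposition~\ref{P:monomial}, $\Phi_{I(G)}(s)=2\prod_E\int_{m_Es}^\infty e^{-y_E}\,dy_E=2e^{-(l+2b)s}$.
\end{proof}

\begin{rem}
The disjoint union of a $3$-cycle and a $5$-cycle has $\eps$-multiplicity $4/9$, and a $3$-cycle with an attached path of length two has $\eps$-multiplicity $1/3$. These are the values computed in \cite[Remark 10.8]{ASV}. Next, let $I$ be any ideal in a local $k$-algebra of positive dimension, and let $C_l$ be an odd cycle on new variables. Then
$$\eps(I+I(C_l))=2\int_0^\infty e^{-(l+1)s}\,\Phi_I(s)\,ds.$$
By the Weierstrass approximation theorem in the variable $e^{-2s}$, these numbers determine $\Phi_I$. So $\Phi_I$ carries exactly the information about $I$ that is needed to compute the $\eps$-multiplicities of its sums with other ideals.
\end{rem}

For uniform hypergraphs the lower bound of Theorem~\ref{T:super} can be improved. The proof uses a comparison with exponential functions that is standard in reliability theory \cite{BP}.

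\begin{prop}\label{P:uniform}
Let $G$ be a uniform hypergraph with connected components $G_1,\dots,G_c$. If $j(I(G))\ne0$, then
$$\frac{j(I(G))}{\eps(I(G))}-1\le\sum_{i=1}^c\left(\frac{j(I(G_i))}{\eps(I(G_i))}-1\right).$$
Equality holds for simple graphs with unicyclic components.
\end{prop}

\begin{proof}
Let $\mu_i$ be the $i$-th summand on the right, and let $\phi_i=\Phi_{I(G_i)}/j(I(G_i))$. By \eqref{e:edge}, $\nu$ is linear and $\hat\nu-\nu$ is concave on the cone spanned by the edges of $G_i$. Marginals of log-concave functions are log-concave \cite{Pr}, so $\phi_i$ is log-concave by Proposition~\ref{P:monomial}. As $\phi_i(0)=1$, the function $g(s)=\phi_i(s)-e^{-\mu_is}$ is non-negative on an interval containing $0$ and negative outside it. Moreover, $\int_0^\infty e^{-s}g(s)\,ds=0$. Hence $\int_0^\infty e^{-s}g(s)\psi(s)\,ds\ge0$ for every bounded non-increasing function $\psi$. Replacing the $\phi_i$ by the $e^{-\mu_is}$ one at a time in Theorem~\ref{T:product}, we obtain $\rho(I(G))\ge1/(1+\sum_i\mu_i)$. The last assertion follows from Proposition~\ref{P:unicyclic}.
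\end{proof}

\end{document}
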